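\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}

\title{Hyperbolic Mass via Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a reflection inequality for the mass of asymptotically locally hyperbolic manifolds of dimension at most seven, with no assumption on their topology. As a consequence, every mass minimizer inherits the separating reflections of its conformal infinity. This determines the form of the minimizers when the conformal infinity is a product of round spheres and circles. In particular, the time-symmetric Copsey--Horowitz conjecture is equivalent to the existence of a minimizer. We also show that the only possible minimizers of the volume-renormalized mass with conformal infinity $S^1\times S^{n-2}$ are those predicted by Hawking and Page. The existence of minimizers is not established here.
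\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic positive mass theorem identifies the manifold of least mass when the conformal infinity is a round sphere. For other conformal infinities, candidates are found by solving the static equations under a symmetry ansatz, and it is a basic question whether a manifold without symmetry can do better. In this paper, we show that a minimizer cannot break any symmetry generated by separating reflections.

Let $3\le n\le 7$ and let $(\Sigma^{n-1},\gamma)$ be a closed Riemannian manifold. A \emph{model end} is the manifold $E=[0,\infty)\times\Sigma$ with a metric $b=dt^2+e^{2t}\gamma_t$ and a positive function $V$ such that
\begin{equation}\label{eq:static}
R_b=-n(n-1),\qquad \nabla^2V-(\Delta V)\,b-V\Ric_b=\kappa(n-1)\,b .
\end{equation}
We treat two cases together:
\begin{itemize}
\item the \emph{static case}, where $\kappa=0$ and $e^{-t}V=1+O(e^{-t})$;
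\item the \emph{Einstein case}, where $\kappa=1$ and $V\equiv1$.
\end{itemize}
In both cases we assume $\gamma_t=\gamma+O(e^{-t})$. These bounds are required for all derivatives in $t$ and along $\Sigma$ as well.

We write $O_\infty(e^{-qt})$ for a tensor which, together with each of its $b$-covariant derivatives, has $b$-norm $O(e^{-qt})$. We also put
\[
e_g=R_g+n(n-1).
\]
A \emph{filling} of $E$ is a complete manifold $(M^n,g)$ without closed components, with an identification of the complement of a compact set with $(t_0,\infty)\times \Sigma$, such that
\begin{enumerate}
\item $h:=g-b=O_\infty(e^{-qt})$ for some $q>\frac n2$;
\item $Ve_g$ is integrable near infinity.
\end{enumerate}
The filling is \emph{admissible} if $e_g\ge0$. Let $S_T=\{t=T\}$, and let $M_T\subset M$ and $E_T\subset E$ be the compact regions cut off by $S_T$. With
\begin{equation}\label{eq:U}
\U_h(V)=V\dv_bh-V\,d(\tr_bh)+(\tr_bh)\,dV-h(\nabla V,\cdot),
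\end{equation}
the mass of a filling is
\begin{equation}\label{eq:mass}
\m(g)=\lim_{T\to\infty}\Big[\int_{S_T}\U_h(V)(\partial_t)\,d\sigma_b+2(n-1)\kappa\big(|M_T|_g-|E_T|_b\big)\Big].
\end{equation}
In the static case this is the mass of Chru\'sciel and Herzlich \cite{CH}; see \cite{Michel} for general backgrounds. In the Einstein case it is, up to an additive constant, the volume-renormalized mass of Dahl, Kr\"oncke and McCormick \cite{DKM}. Define
\[
\mu(E)=\inf\{\m(g):(M,g)\text{ is an admissible filling of }E\}\in[-\infty,\infty],
\]
where $M$ ranges over all topological types. An admissible filling with $\m(g)=\mu(E)$ is called a \emph{ground state}.

For the round sphere, hyperbolic space is the ground state in the static case \cite{Wang,CH,CD,HJM,HKLZ}. For flat tori, Horowitz and Myers \cite{HM} proposed the AdS soliton, and Brendle and Hung \cite{BH} proved the corresponding inequality. For $\Sigma=S^1\times S^2$, Copsey and Horowitz \cite{CoH} computed numerically the static solutions with symmetry $SO(2)\times SO(3)$. They conjectured that the one of least mass minimizes the mass among all solutions. In the Einstein case with $\Sigma=S^1\times S^{n-2}$, the comparison of the symmetric fillings is due to Hawking and Page \cite{HP}; see also \cite{Witten}. The field equations alone do not justify a symmetry ansatz in general: Delay \cite{Delay} has constructed Poincar\'e--Einstein metrics to which Killing fields of the boundary do not extend.

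Our results concern hypersurfaces of the following kind. A closed hypersurface $F\subset\Sigma$ is a \emph{mirror} if
\begin{enumerate}
\item $\Sigma=\Sigma_+\cup\Sigma_-$ for compact domains with $\Sigma_+\cap\Sigma_-=\partial\Sigma_\pm=F$;
\item $F$ is the fixed set of an involution $\sigma$, defined near $F$, that preserves $\gamma_t$ and $V(t,\cdot)$ for every $t$.
\end{enumerate}
Set $P=[0,\infty)\times F$ and $E_\pm=[0,\infty)\times\Sigma_\pm$. The doubles $DE_\pm$ of $E_\pm$ along $P$ are again model ends.

\begin{theorem}\label{thm:ineq}
Let $E$ be a model end with a mirror. Then every admissible filling $(M,g)$ of $E$ satisfies
\begin{equation}\label{eq:main}
\m(g)\ \ge\ \tfrac12\,\mu(DE_+)+\tfrac12\,\mu(DE_-).
\end{equation}
If equality holds, then $M$ is separated by a complete totally geodesic hypersurface asymptotic to $P$.
\end{theorem}

If $\sigma$ is defined on all of $\Sigma$ and exchanges $\Sigma_+$ and $\Sigma_-$, we call it a \emph{reflection} of $E$. Both doubles are then isomorphic to $E$. We say that $\sigma$ \emph{extends} to a filling if it is the boundary value of an isometry of the filling.

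\begin{theorem}\label{thm:sym}
Let $E$ be a static model end with $\Sigma$ connected.
\begin{enumerate}
\item For each reflection $\sigma$, the infimum $\mu(E)$ is unchanged if it is taken only over the admissible fillings to which $\sigma$ extends.
\item Every ground state $(M,g)$ is static, the map $\pi_1(\Sigma)\to\pi_1(M)$ is onto, and the action on $\Sigma$ of the group generated by all reflections extends to an isometric action on $(M,g)$.
\end{enumerate}
In particular, if $\sigma$ does not extend to a given admissible filling, then it extends to another one of strictly smaller mass.
\end{theorem}

Since the orthogonal groups are generated by reflections, Theorem \ref{thm:sym} produces continuous symmetries.

\begin{corollary}\label{cor:spheres}
Let $\Sigma=S^{k_1}\times\cdots\times S^{k_l}$, $k_i\ge1$, be a product of round spheres of arbitrary radii. Let $E$ be a static model end invariant under $G=\prod_iO(k_i+1)$. Then every ground state is diffeomorphic to $\R^{k_j+1}\times\prod_{i\ne j}S^{k_i}$ for some $j$, and its metric is static and of the form
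\[
g=d\rho^2+\sum_{i=1}^l a_i(\rho)^2g_{S^{k_i}} .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:sym}, $G$ acts on $M$ with principal orbit $\Sigma$. Since $M$ has one end, $M/G$ is a half-line. Hence $M$ is the normal bundle of an orbit $Q$, whose sphere bundle is an equivariant fibration $\Sigma\to Q$. The fiber is not $S^0$, because $\pi_1(\Sigma)\to\pi_1(M)$ is onto. The tangent spaces of the factors of $\Sigma$ are irreducible and pairwise inequivalent under the isotropy group $\prod_iO(k_i)$. This gives the form of $g$. It also shows that the fiber is a product of some of the factors. As the fiber is a sphere, it is a single factor.
\end{proof}

For $\Sigma=S^1\times S^2$ these are the static metrics studied in \cite{CoH}, on $\R^2\times S^2$ and on $S^1\times\R^3$. The time-symmetric Copsey--Horowitz conjecture, in the class of admissible fillings, asserts that one of them is a ground state. By Corollary \ref{cor:spheres}, \emph{it holds if and only if $\mu(E)$ is attained}, and no metric outside this symmetric class can give equality.

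In the Einstein case the candidates are explicit. Let $k=n-2\ge2$ and $\theta\in\R/\beta\mathbb Z$, and put
\begin{equation}\label{eq:kottler}
g_m=f\,d\theta^2+\frac{dr^2}{f}+r^2g_{S^k},\qquad f=1+r^2-\frac{2m}{r^{k-1}} .
\end{equation}
The metric $g_0$ on $S^1\times\R^{k+1}$ is hyperbolic, and its end is an Einstein model end $E_\beta$. For $m>0$, let $r_+$ be the positive zero of $f$. Then $g_m$ closes up smoothly on $\R^2\times S^k$ exactly when
\begin{equation}\label{eq:beta}
\beta=\frac{4\pi r_+}{(k+1)r_+^2+k-1}.
\end{equation}

\begin{theorem}\label{thm:HP}
Let $4\le n\le7$ and let $(M,g)$ be a ground state of $E_\beta$.
\begin{enumerate}
\item If $\beta>\frac{2\pi}{n-2}$, then $(M,g)$ is isometric to $(S^1\times\R^{n-1},g_0)$.
\item If $\beta<\frac{2\pi}{n-2}$, then $(M,g)$ is isometric to $(\R^2\times S^{n-2},g_m)$, where $r_+$ is the larger solution of \eqref{eq:beta}.
\item If $\beta=\frac{2\pi}{n-2}$, then $(M,g)$ is one of these two.
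\end{enumerate}
\end{theorem}

Theorem \ref{thm:ineq} also compares different conformal infinities, whether or not ground states exist. Let $Y$ be closed. Suppose that $b$ and $V$ are given over $\R\times Y$, and are invariant under all isometries of $\R$ and under an isometry $\iota$ of $Y$. Let $E(L,\iota)$ be the model end obtained by identifying $(\theta,y)$ with $(\theta+L,\iota y)$, and write $E(L)=E(L,\mathrm{id})$.

\begin{corollary}
The function $L\mapsto\mu(E(L))$ is midpoint concave, and $\mu(E(L,\iota))\ge\mu(E(L))$.
\end{corollary}

\begin{proof}
For $0<\ell<L$, the two slices $\theta=0$ and $\theta=\ell$ form a mirror of $E(L,\iota)$. Its doubles are $E(2\ell)$ and $E(2L-2\ell)$. Apply \eqref{eq:main}, first with $\iota=\mathrm{id}$ and then with $\ell=L/2$.
\end{proof}

To prove Theorem \ref{thm:ineq}, we cut $M$ along an area-minimizing hypersurface asymptotic to $P$. This hypersurface approaches $P$ faster than the critical rate $e^{-nt/2}$, so the mass splits into the masses of the two halves. Each half has minimal boundary and can be doubled. If $M$ is a ground state, both halves are minimizers in their own right, and the first variation forces the cut to be totally geodesic. Analytic continuation then turns the cut into the fixed set of a global isometry.

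\begin{remark}
We do not prove that ground states exist. Thus the Copsey--Horowitz inequality, and the inequality behind the Hawking--Page picture, are reduced here to an existence problem but are not proved. Theorem \ref{thm:ineq} and part (1) of Theorem \ref{thm:sym} involve no existence hypothesis. The restriction $n\le7$ is used only for the regularity of the cut.
\end{remark}

\begin{remark}
Keeping the better half of a competitor and reflecting it is a classical device for the isoperimetric problem. Lopes \cite{Lopes} combined it with unique continuation to obtain the symmetry of minimizers of integral functionals. Agol, Storm and Thurston \cite{AST} cut and doubled along minimal surfaces to estimate volumes of $3$-manifolds. The closest work in the present setting is that of Colafranceschi, Marolf and Wang \cite{CMW}. They cut and paste asymptotically locally AdS metrics along minimal hypersurfaces to argue for a trace inequality for the gravitational path integral, under assumptions on the action. In that language, \eqref{eq:main} is a form of reflection positivity.
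\end{remark}

\begin{remark}
The identity of Jang and Miao \cite[Proposition 2.1]{JM}, which relates $\U$ to mean curvature, was applied by them to horospheres. Here it is applied to $P$. It leads to a mass for the halves, which for a hyperbolic half-space is that of Almaraz and de Lima \cite{AdL}. That mass minimizers are static is known for standard backgrounds from Huang, Jang and Martin \cite{HJM,HJ}, and the Einstein analogue is in \cite{DKM}. We include the argument because we need it for general model ends and noncompact boundaries.
\end{remark}

Section \ref{sec:prelim} introduces the mass of a half filling, computes its change under conformal deformations, and evaluates the mass of the metrics \eqref{eq:kottler}. Theorems \ref{thm:ineq} and \ref{thm:sym} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:HP} in Appendix \ref{sec:HP}.

\section{Preliminaries}\label{sec:prelim}

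Fix a model end with a mirror. A \emph{half filling} of $E_+$ is a complete manifold with boundary $(N,g)$, without compact components, which outside a compact set is identified with $(t_0,\infty)\times\Sigma_+$. We require that $h=g-b=O_\infty(e^{-qt})$ with $q>\frac n2$, and that $Ve_g$ and $VH_g$ be integrable near infinity on $N$ and on $\partial N$. Here $\eta$ is the outward unit normal of $\partial N$, $A_g$ is its second fundamental form, and $H_g=\dv\eta$. The half filling is \emph{admissible} if $e_g\ge0$ and $H_g\ge0$.

A filling is the special case where $F$ and $\partial N$ are empty, and the statements of this section include it. We always decrease $q$ so that $q<n$. We extend $t$ and $V$ smoothly to $N$.

\subsection{The mass $1$-form along a mirror}
Let $g_0$ be any metric, $w$ any function and $h$ any symmetric $2$-tensor. Define $\U_h(w)$ by \eqref{eq:U} with $g_0$ in place of $b$, and let $DR$ and $DH$ be the linearizations at $g_0$ of the scalar and mean curvatures. Then
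\begin{equation}\label{eq:div}
\dv\U_h(w)=w\,DR(h)-\langle\nabla^2w-(\Delta w)g_0-w\Ric,\,h\rangle .
\end{equation}
Along a hypersurface with unit normal $\eta$ and second fundamental form $A$, the linear part of \cite[Proposition 2.1]{JM} reads
\begin{equation}\label{eq:JM}
\U_h(w)(\eta)=-2w\,DH(h)+(\tr^\top h)\,dw(\eta)-w\langle A,h\rangle-\dv^\top(wZ).
\end{equation}
The symbol $\top$ refers to the hypersurface, and $Z$ is the tangent field dual to $h(\eta,\cdot)$.

For a half filling, let $S_T^+=\{T\}\times\Sigma_+$ and put
\[
\begin{aligned}
\m_T(g)={}&\int_{S_T^+}\U_h(V)(\partial_t)-\int_{\partial S_T^+}V\,h(\eta,\partial_t)\\
&+2(n-1)\kappa\big(|N_T|_g-|E_+\cap E_T|_b\big).
\end{aligned}
\]
In the two integrals, the normal $\eta$ and the measures are those of $b$.

\begin{lemma}\label{lem:flux}
For large $T<T'$,
\[
\m_{T'}(g)-\m_T(g)=\int_{N\cap\{T\le t\le T'\}}Ve_g+2\int_{\partial N\cap\{T\le t\le T'\}}VH_g+O(e^{(n-2q)T}).
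\]
The error constant depends only on the model end and on a bound for $e^{qt}(|h|+|\nabla h|+|\nabla^2h|)$. In particular, $\m(g)=\lim_{T\to\infty}\m_T(g)$ exists.
\end{lemma}

\begin{proof}
By \eqref{eq:static} and \eqref{eq:div},
\[
\dv\U_h(V)=Ve_g-\kappa(n-1)\tr_bh+O(Ve^{-2qt}).
\]
The trace term cancels the linear part of the volume difference in $\m_T$. The hypersurface $P$ is fixed by a local isometry preserving $V$, so $A_b=0$ and $dV(\eta)=0$ on $P$. Hence \eqref{eq:JM} gives
\[
\U_h(V)(\eta)=-2VH_g-\dv^\top(VZ)+O(Ve^{-2qt})\quad\text{on }P.
\]
Apply the divergence theorem on $[T,T']\times\Sigma_+$ and on $[T,T']\times F$. The errors are as stated, since $V=O(e^t)$ and the area of $S_t$ is $O(e^{(n-1)t})$.
\end{proof}

\begin{lemma}\label{lem:chart}
The mass of a filling does not change if its chart at infinity is composed with $\Psi=\exp_b(X)$, where $X=O_\infty(e^{-pt})$ and $\frac n2<p\le q$.
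\end{lemma}

\begin{proof}
We have $\Psi^*g-b=h+L_Xb+O_\infty(e^{-2pt})$. The volume enclosed by $\Psi(S_T)$ is $|M_T|_g+\int_{S_T}b(X,\partial_t)+o(1)$. So the bracket in \eqref{eq:mass} changes, up to $o(1)$, by the flux through $S_T$ of
\[
\U_{L_Xb}(V)+2(n-1)\kappa X^\flat .
\]
Since $R_b$ is constant, \eqref{eq:static} and \eqref{eq:div} show that this form is divergence free for every vector field $X$. Cutting off $X$ so that it vanishes for $t\le T-1$ and is unchanged near $S_T$, we see that the flux is zero.
\end{proof}

\subsection{Conformal deformations}

\begin{lemma}\label{lem:linear}
Let $(N,g)$ be a half filling and $0\le p<n$. There are $\epsilon,C>0$ with the following property. Let $g'$ be a half filling metric on $N$ with $\|g'-g\|_{C^1}\le\epsilon$. Let $a,a'$ be smooth compactly supported functions on $N$ and $\partial N$ with $|a|,|a'|\le\epsilon$. If $f,f'=O_\infty(e^{-pt})$, then the problem
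\[
(n-\Delta_{g'}+a)v=f\ \text{ in }N,\qquad(\partial_\eta+a')v=f'\ \text{ on }\partial N
\]
has a solution $v=O_\infty(e^{-pt})$ with
\[
\sup e^{pt}|v|\le C\big(\sup e^{pt}|f|+\sup e^{pt}|f'|\big).
\]
\end{lemma}

\begin{proof}
Let $\tau=\log(1+e^{t-t_1})$, so that $0<\tau'<1$ and $\tau''>0$. At infinity, $|\nabla t|\to1$, $\Delta t\to n-1$ and $\partial_\eta t\to0$. On compact sets, $\tau'$ and $\tau''$ tend to zero as $t_1\to\infty$. Therefore, uniformly as $t_1\to\infty$,
\[
\begin{aligned}
e^{p\tau}(n-\Delta)e^{-p\tau}&=(n-p\tau')(1+p\tau')+p\tau''+o(1)\ge n-p-o(1),\\
e^{p\tau}\partial_\eta e^{-p\tau}&=o(1).
\end{aligned}
\]
Choose $\psi$ with bounded $C^2$-norm and $\partial_\eta\psi=1$, and put $\omega=(1+\delta\psi)e^{-p\tau}$. For $\delta$ small and then $t_1$ large,
\[
(n-\Delta)\omega\ge\tfrac12(n-p)\,\omega,\qquad\partial_\eta\omega\ge\tfrac12\delta\,\omega .
\]
Since $|\nabla\omega|+|\nabla^2\omega|\le C\omega$, these inequalities persist, with smaller constants, for the operators in the statement. Now solve on $N_T$ with $v=0$ on $S_T^+$, using multiples of $\omega$ as barriers, and let $T\to\infty$. The function $\omega$ is comparable to $e^{-pt}$, and Schauder estimates give the decay of the derivatives.
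\end{proof}

The \emph{potential} of a half filling is the function $u$ with
\begin{equation}\label{eq:u}
\Delta u=n(u-\kappa),\qquad\partial_\eta u=0,\qquad u=V\big(1+O_\infty(e^{-qt})\big).
\end{equation}
In the Einstein case $u\equiv1$. In the static case, the trace of \eqref{eq:static} gives $\Delta_bV=nV$, and $u-V$ is obtained from Lemma \ref{lem:linear} with $p=q-1$. By the maximum principle and the Hopf lemma, $u$ is unique and $\inf u>0$.

Set $c=\frac{4(n-1)}{n-2}$.

\begin{lemma}\label{lem:conf}
Let $(N,g)$ be a half filling with potential $u$. Let $v=O_\infty(e^{-qt})$ with $|v|\le\frac12$. Suppose that $f=c(n-\Delta)v$ and $f'=c\,\partial_\eta v$ have compact support, and that
\[
f+e_g(1+v)\ge0,\qquad f'+2H_g(1+v)\ge0 .
\]
Then $\tilde g=(1+v)^{4/(n-2)}g$ is admissible, and
\begin{equation}\label{eq:conf}
\m(\tilde g)=\m(g)+\int_Nuf+\int_{\partial N}uf'+\kappa\,O\Big(\int_Nv^2\Big),
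\end{equation}
where the error constant depends only on $n$.
\end{lemma}

\begin{proof}
With $\phi=1+v$, the conformal transformation laws give
\[
\begin{aligned}
\phi^{\frac{n+2}{n-2}}e_{\tilde g}&=f+e_g\phi+n(n-1)\Big(\phi^{\frac{n+2}{n-2}}-\phi-\tfrac{4}{n-2}v\Big),\\
2\phi^{\frac n{n-2}}H_{\tilde g}&=f'+2H_g\phi .
\end{aligned}
\]
The last bracket in the first line is nonnegative by convexity, and it is $O(v^2)$. So $\tilde g$ is admissible.

We have $\tilde g-g=\frac4{n-2}vb+O_\infty(e^{-2qt})$, and the tensor $\frac4{n-2}vb$ contributes $c(v\,dV-V\,dv)$ to $\U$. Replacing $V$ and $b$ by $u$ and $g$ costs $O(e^{(n-2q)T})$. Thus, as $T\to\infty$,
\[
\m_T(\tilde g)-\m_T(g)=c\int_{S_T^+}(v\,\partial_\nu u-u\,\partial_\nu v)+\kappa\int_{N_T}\big(cn\,v+O(v^2)\big)+o(1),
\]
where $\nu$ is the outward unit normal. Green's formula and \eqref{eq:u} give \eqref{eq:conf}.
\end{proof}

We mostly use this as follows. Let $\alpha\le e_g$ and $\alpha'\le H_g$ be smooth, compactly supported and small. By Lemma \ref{lem:linear} we can solve
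\[
c(n-\Delta)v+\alpha(1+v)=0,\qquad c\,\partial_\eta v+2\alpha'(1+v)=0 .
\]
The decaying solution is unique and obeys the estimate of that lemma for both $p=0$ and $p=q$. The resulting metric $\tilde g$ is admissible, and
\begin{equation}\label{eq:correct}
\m(\tilde g)=\m(g)-\int_Nu\alpha(1+v)-2\int_{\partial N}u\alpha'(1+v)+\kappa\,O\Big(\int_Nv^2\Big).
\end{equation}
We call $\tilde g$ the \emph{correction} of $g$ by $(\alpha,\alpha')$.

\subsection{Example case: Euclidean AdS Schwarzschild metrics}\label{sec:example}
We recall the computation of \cite{HP,Witten} in our normalization. Write the metrics \eqref{eq:kottler} in geodesic form $x^{-2}(dx^2+\gamma^{m}_x)$, where $\gamma_0^m=d\theta^2+g_{S^k}$ and $x=e^{-t}$. Then
\begin{equation}\label{eq:tau}
\gamma_x^m=\gamma_x^0+\frac{2m}{k+1}\,x^{k+1}\big(g_{S^k}-k\,d\theta^2\big)+o(x^{k+1}).
\end{equation}
The leading difference is trace free. So the surface integral in \eqref{eq:mass} tends to zero, and the areas of $S_T$ for $g_m$ and $g_0$ differ by $o(1)$. These areas are $\beta|S^k|r^k\sqrt f$. It follows that the values $r_m$ and $r_0$ of $r$ on $S_T$ satisfy $r_m^{k+1}=r_0^{k+1}+m+o(1)$. The enclosed volumes are
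\[
\frac{\beta|S^k|}{k+1}\big(r_m^{k+1}-r_+^{k+1}\big)\qquad\text{and}\qquad\frac{\beta|S^k|}{k+1}\,r_0^{k+1}.
\]
Using $2m=r_+^{k-1}(1+r_+^2)$, we obtain
\begin{equation}\label{eq:HP}
\m(g_m)-\m(g_0)=\beta|S^k|\,r_+^{k-1}(1-r_+^2).
\end{equation}
The right side of \eqref{eq:beta} equals $2\pi/k$ at $r_+=1$ and decreases for $r_+\ge1$. Hence a smooth $g_m$ with mass below that of $g_0$ exists exactly when $\beta<2\pi/k$, and it corresponds to the larger solution of \eqref{eq:beta}.

\section{Hyperbolic mass via reflections}\label{sec:proof}

We begin with the construction of the cut.

\begin{proposition}\label{prop:cut}
Let $E$ be a model end with a mirror, and let $(M,g)$ be an admissible filling. There is a smooth, properly embedded minimal hypersurface $W$ that divides $M$ into admissible half fillings $M_\pm$ of $E_\pm$ with
\[
\m(M)=\m(M_+)+\m(M_-).
\]
Near infinity, $W$ is the normal graph over $P$ of a function that is $O_\infty(e^{-pt})$ for some $p>\frac n2$.
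\end{proposition}

\begin{proof}
Fix $p$ with $\frac n2<p<\min\{q,n-1\}$. For large $T$, minimize the perimeter in a neighborhood of $M_T$ among sets that agree with $E_+$ outside $M_T$. Let $\Omega_T$ be a minimizer and $W_T=\partial\Omega_T\cap M_T$. Since $S_T$ is strictly mean convex, $W_T$ meets $S_T$ only along $\{T\}\times F$. Elsewhere $W_T$ is a smooth minimal hypersurface, because $n\le7$; see \cite{Giusti} for the regularity and compactness theory used here.

\smallskip
\emph{Step 1: a barrier.} Choose $y\in C^\infty(\Sigma)$ with $\pm y>0$ in the interior of $\Sigma_\pm$, with $dy\ne0$ on $F$, and with $y\circ\sigma=-y$ near $F$. Put $s=e^ty$. We claim that there are $t_1$ and $C_1$, independent of $T$, such that
\begin{equation}\label{eq:barrier}
|s|\le C_1e^{-pt}\quad\text{on }W_T\cap\{t\ge t_1\}.
\end{equation}

Let $B=\nabla_b^2s-s\,b$. For $X,X'$ tangent to $\Sigma$, a direct computation gives $B(\partial_t,\partial_t)=0$ and
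\[
\begin{aligned}
B(\partial_t,X)&=-\tfrac12e^t\,\dot\gamma_t(X,\nabla^{\gamma_t}y),\\
B(X,X')&=e^t\,\nabla^2_{\gamma_t}y\,(X,X')+\tfrac12s\,e^{2t}\dot\gamma_t(X,X').
\end{aligned}
\]
Hence $|B|_b\le Ce^{-t}(1+|s|)$. Near $P$, let $\nu_0=\nabla y/|\nabla y|$, computed with $b$. The functions $\tr_bB$ and $B(\nu_0,\nu_0)$ are odd under $\sigma$, and their derivatives along $(\Sigma,\gamma)$ are bounded. Therefore
\begin{equation}\label{eq:odd}
|\tr_bB|+|B(\nu_0,\nu_0)|\le C|y|=Ce^{-t}|s|\quad\text{near }P.
\end{equation}

Let $C_1\ge1$, and suppose that $s-C_1e^{-pt}$ has a positive interior local maximum on $W_T$ at a point where $t$ is large. Let $\nu$ be the unit normal of $W_T$ at that point. If $s\ge1$ there, then $|B|_b\le Ce^{-t}s$. If $s\le1$, the point is near $P$, and $\nu$ is proportional to the $g$-dual of
\[
e^t\,dy+(s+pC_1e^{-pt})\,dt .
\]
Since $C_1e^{-pt}<s$, we get $|\nu-\nu_0|\le C(s+e^{-qt})$ for a suitable sign of $\nu$. Together with \eqref{eq:odd}, this bounds the trace of $B$ over $\nu^\perp$ by $Ce^{-t}s+Ce^{-qt}$. Moreover, $\nabla_g^2s-\nabla_b^2s=O(e^{-qt})(1+|s|)$. As $W_T$ is minimal, in both cases
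\[
\Delta_{W_T}s\ge(n-1-o(1))\,s-Ce^{-qt}
\]
at the point. Here $o(1)\to0$ as $t\to\infty$, and neither it nor $C$ depends on $C_1$ or $T$.

From $\nabla^2_gt=g-dt^2+o(1)$ we also get
\[
\Delta_{W_T}e^{-pt}\le\big(p^2-(n-2)p+o(1)\big)e^{-pt}.
\]
Consequently, at the maximum point,
\[
0\ge\Delta_{W_T}(s-C_1e^{-pt})\ge C_1e^{-pt}\big[(n-1-p)(1+p)-o(1)\big]-Ce^{-qt}.
\]
Since $p<\min\{q,n-1\}$, this is impossible once $t\ge t_1$, for some $t_1$ independent of $C_1$ and $T$. Choose $C_1$ so that $|s|\le C_1e^{-pt}$ on $S_{t_1}$. As $s=0$ on $W_T\cap S_T$, we obtain the upper bound for $s$ in \eqref{eq:barrier}. The same argument applies to $-s$.

\smallskip
\emph{Step 2: the limit.} The function $|s|-C_1e^{-pt}$ increases with $t$ at each point of $\Sigma$. So \eqref{eq:barrier} implies that, in $\{t\ge t_1\}$, the set $\Omega_T$ contains $\{s>C_1e^{-pt}\}$ and misses $\{s<-C_1e^{-pt}\}$. A subsequence of the $\Omega_T$ converges to a locally perimeter-minimizing set $\Omega$ with the same properties. Its boundary $W$ is smooth and properly embedded. Let $M_+$ and $M_-$ be the closures of $\Omega$ and of its complement. Neither has a compact component, since moving such a component to the other side would lower the perimeter.

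In unit balls centered far out on $P$, the hypersurface $W$ lies within distance $O(e^{-pt})$ of $P$ and separates the two sides. By De Giorgi's regularity theorem, it is a single graph over $P$ with small $C^{1,\alpha}$-norm. The $g$-mean curvature of $P$ is $O_\infty(e^{-qt})$. Schauder estimates then show that the graph function is $O_\infty(e^{-pt})$.

Thus there is a vector field $X=O_\infty(e^{-pt})$ such that $\exp_b(X)$ maps $P$ to $W$ near infinity. In the new chart, $M_\pm$ are half fillings with decay rate $p$ and minimal boundary. By Lemma \ref{lem:chart}, the mass of $M$ is unchanged. The integrals over $\partial S_T^\pm$ in $\m_T(M_\pm)$ cancel, because the two normals $\eta$ are opposite. This proves the additivity of the mass.
\end{proof}

Next we double a half filling at an arbitrarily small cost.

\begin{proposition}\label{prop:double}
Let $(N,g)$ be an admissible half filling of $E_+$ and let $\epsilon>0$. The double of $N$ carries a metric, invariant under the exchange of the two copies, that makes it an admissible filling of $DE_+$ with mass at most $2\m(g)+\epsilon$. In particular,
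\begin{equation}\label{eq:half}
\m(g)\ge\tfrac12\,\mu(DE_+).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: removing the corner near infinity.} Let $\chi_T=\chi(t-T)$, where $0\le\chi\le1$, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $g_T$ equal $g$ on $N_T$ and $b+\chi_Th$ on the end. Put
\[
\alpha=e_{g_T}-\chi_Te_g\le e_{g_T},\qquad\alpha'=H_{g_T}-\chi_TH_g\le H_{g_T}.
\]
These functions are supported in $\{T\le t\le T+1\}$ and are $O(e^{-qT})$. By Lemma \ref{lem:flux} and the integrability of $Ve_g$ and $VH_g$,
\begin{equation}\label{eq:cutoff}
\m(g_T)=\m_{T+1}(g_T)=\m(g)+\int_NV\alpha+2\int_{\partial N}V\alpha'+o(1)
\end{equation}
as $T\to\infty$.

Let $\tilde g_T=(1+v)^{4/(n-2)}g_T$ be the correction of $g_T$ by $(\alpha,\alpha')$. Since $g_T\to g$ in $C^1$, Lemma \ref{lem:linear} applies with constants independent of $T$. It gives
\[
|v|\le C\min\{e^{-qT},e^{-qt}\},\qquad|u_T-V|\le CVe^{-qt},
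\]
where $u_T$ is the potential of $g_T$. So the integrals of $\alpha$ and $\alpha'$ in \eqref{eq:correct} cancel those in \eqref{eq:cutoff} up to $O(e^{(n-2q)T})$, and $\int v^2\to0$. Hence $\m(\tilde g_T)\to\m(g)$. Fix $T$ with $2\m(\tilde g_T)<2\m(g)+\epsilon$.

For $t>T+1$ we have $g_T=b$, $\Delta_bv=nv$ and $\partial_\eta v=0$. The even extension of $v$ is therefore smooth there. So the double $\hat g$ of $\tilde g_T$ is smooth outside a compact subset $K$ of $\partial N$.

\smallskip
\emph{Step 2: smoothing along $K$.} We follow the idea of \cite{Miao}. In Fermi coordinates near $K$, we have $\hat g=d\rho^2+\lambda(|\rho|)$, where $\lambda(\rho)$ is a smooth family of metrics on $\partial N$ with $\lambda'(0)=-2A_{\tilde g_T}$. Let $\varphi_\delta(\rho)$ be an even standard mollifier supported in $[-\delta,\delta]$, and let $\lambda_\delta$ be the convolution of $\lambda(|\rho|)$ with it. Fix an even, compactly supported cutoff function $\zeta$ equal to $1$ near $K$, and put
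\[
\hat g_\delta=d\rho^2+\zeta\lambda_\delta+(1-\zeta)\lambda(|\rho|).
\]
These metrics are smooth and converge uniformly to $\hat g$.

The scalar curvature of $d\rho^2+\lambda_\delta$ is $-\tr_{\lambda_\delta}\lambda_\delta''$ plus uniformly bounded terms. We have $\lambda_\delta''=-4A_{\tilde g_T}\varphi_\delta+O(1)$, and $\lambda_\delta=\lambda(0)+O(\delta)$ on the support of $\varphi_\delta$. Thus, near $K$,
\[
R_{\hat g_\delta}=4H_{\tilde g_T}\varphi_\delta+O(1)\ge-C .
\]
Where $|\rho|>\delta$, and also away from $K$, the difference $R_{\hat g_\delta}-R_{\hat g}$ tends to zero uniformly. We can therefore choose smooth even functions $f_\delta\ge\max\{0,-2e_{\hat g_\delta}\}$, supported in a fixed compact set, with $\|f_\delta\|_{L^n}\to0$.

Let $v_\delta\ge0$ be the decaying solution of $c(n-\Delta_{\hat g_\delta})v_\delta=f_\delta$. It is even by uniqueness. Integration by parts gives $\|v_\delta\|_{L^2}\to0$. The metrics $\hat g_\delta$ are uniformly equivalent, so Moser's local boundedness estimate and the maximum principle give $\sup v_\delta\to0$. By Lemma \ref{lem:conf}, the metric $(1+v_\delta)^{4/(n-2)}\hat g_\delta$ is admissible for small $\delta$.

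The potentials of $\hat g_\delta$ are bounded on compact sets, uniformly in $\delta$. Indeed, in the static case let $V_0$ be a smooth cutoff of $V$ that vanishes near the support of $\zeta$. Then $(n-\Delta_{\hat g_\delta})V_0$ is bounded and independent of $\delta$, so the potential differs from $V_0$ by a uniformly bounded function. Finally, $\m(\hat g_\delta)\to2\m(\tilde g_T)$, since only the volume term depends on $\delta$. By \eqref{eq:conf}, the masses of the corrected metrics have the same limit.
\end{proof}

The next statement applies also when the boundary is empty.

\begin{proposition}\label{prop:critical}
Suppose that $(N,g)$ has least mass among the admissible half fillings of $E_+$, and let $u$ be its potential. Then
\[
e_g=0,\qquad\nabla^2u-(\Delta u)g-u\Ric_g=\kappa(n-1)g,\qquad A_g=0 .
\]
\end{proposition}

\begin{proof}
Let $0\le\psi\le1$ be smooth with compact support, and correct $g$ by $(\epsilon\psi e_g,\epsilon\psi H_g)$. By \eqref{eq:correct}, the mass changes by
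\[
-\epsilon\int_Nu\psi e_g-2\epsilon\int_{\partial N}u\psi H_g+O(\epsilon^2).
\]
Since $u>0$, minimality gives $e_g=0$ and $H_g=0$.

Now let $\ell$ be a symmetric $2$-tensor whose support is compact and may meet $\partial N$. Correct $g_\epsilon=g+\epsilon\ell$ by $(e_{g_\epsilon},H_{g_\epsilon})$. By Lemma \ref{lem:linear}, $|v|\le C|\epsilon|e^{-qt}$, and the potential of $g_\epsilon$ is $u+O(\epsilon)$. The corrected metric is admissible for both signs of $\epsilon$, and its mass is
\[
\m(g)+\epsilon\Big[\kappa(n-1)\int_N\tr\ell-\int_Nu\,DR(\ell)-2\int_{\partial N}u\,DH(\ell)\Big]+O(\epsilon^2).
\]
So the bracket vanishes. By \eqref{eq:div}, \eqref{eq:JM} and $\partial_\eta u=0$, the bracket equals
\[
\int_N\big\langle\kappa(n-1)g-\nabla^2u+(\Delta u)g+u\Ric_g,\,\ell\big\rangle+\int_{\partial N}u\langle A_g,\ell\rangle .
\]
Taking $\ell$ first with interior support, and then arbitrary, completes the proof.
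\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
By Proposition \ref{prop:cut} and \eqref{eq:half},
\[
\m(g)=\m(M_+)+\m(M_-)\ge\tfrac12\mu(DE_+)+\tfrac12\mu(DE_-).
\]
If equality holds, then $\m(M_+)=\frac12\mu(DE_+)$. By \eqref{eq:half}, $M_+$ has least mass among the admissible half fillings of $E_+$. Proposition \ref{prop:critical} shows that $W=\partial M_+$ is totally geodesic.
\end{proof}

To pass from the cut to a global isometry we need a form of topological censorship \cite{GSWW}. We include its short proof.

\begin{lemma}\label{lem:pi1}
Let $E$ be a static model end with $\Sigma$ connected. If the potential $u$ of a filling $(M,g)$ satisfies $\nabla^2u-(\Delta u)g-u\Ric_g=0$, then $\pi_1(\Sigma)\to\pi_1(M)$ is onto.
\end{lemma}

\begin{proof}
Let $\hat M$ be the cover corresponding to the image of $\pi_1(\Sigma)$. For large $T$, the region $\{t>T\}$ lifts to a copy in $\hat M$, bounded by a compact hypersurface $S$. The mean curvature of $S$ is negative with respect to the normal $\nu$ that points into the complement $D$ of this copy. If the cover is nontrivial, then $D$ is noncompact.

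Take shortest geodesics of $u^{-2}g$ from $S$ to the outer boundaries of a compact exhaustion of $D$. They subconverge to a normal geodesic that has infinite $g$-length and no focal points. Along it, the $u^{-2}g$-parallel hypersurfaces move with velocity $u\nu$. The static equation and the evolution equation of the mean curvature give
\[
\frac{d}{d\tau}\frac Hu=-|A|^2\le-\frac{u^2}{n-1}\Big(\frac Hu\Big)^2,
\]
where $\tau$ is $u^{-2}g$-arclength. Since $\inf u>0$ and the $g$-length $\int u\,d\tau$ is infinite, $\int u^2d\tau=\infty$. As $H<0$ initially, $H/u$ must blow up along the geodesic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Given an admissible filling, apply Proposition \ref{prop:double} to the half of smaller mass in Proposition \ref{prop:cut}. Since $DE_\pm\cong E$, this proves (1).

Let $(M,g)$ be a ground state with potential $u$. By Proposition \ref{prop:critical} it is static, and by Lemma \ref{lem:pi1} the map $\pi_1(\Sigma)\to\pi_1(M)$ is onto. Let $\sigma$ be a reflection. Equality holds in \eqref{eq:main}, so the cut $W$ is totally geodesic. Let $W_0$ be a noncompact component of $W$, with unit normal $\eta$.

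\smallskip
\emph{Step 1: a local reflection.} For $X$ tangent to $W_0$, the Codazzi equation gives $\Ric(\eta,X)=0$. The static equation then gives
\[
X(\partial_\eta u)=\nabla^2u(X,\eta)=0 .
\]
So $\partial_\eta u$ is constant on $W_0$. It is $O(e^{(1-p)t})$ by \eqref{eq:u} and Proposition \ref{prop:cut}, and $p>1$. Hence $\partial_\eta u=0$.

The metric $g+u^2dz^2$ on $M\times\R$ is Einstein, hence real analytic \cite{DK}, and $W_0\times\R$ is totally geodesic in it. Write this metric as $d\rho^2+\lambda(\rho)$ in Fermi coordinates, which are analytic. Then $\lambda'(0)=0$ and
\[
\lambda''=2\Ric_\lambda+2n\lambda-\tfrac12(\tr_\lambda\lambda')\lambda'+\lambda'\lambda^{-1}\lambda' .
\]
This equation determines the Taylor series of $\lambda$ in $\rho$, and it is invariant under $\rho\mapsto-\rho$. So $\lambda$ is even. In other words, the geodesic reflection in $W_0$ is a local isometry of $M$ that preserves $u$.

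The universal cover $\tilde M$ is complete, simply connected and analytic. By \cite[Chapter VI, \S6]{KN}, this local isometry extends to an isometry $\Phi\ne\mathrm{id}$ of $\tilde M$. By analyticity, $\Phi$ preserves $u$ and fixes pointwise a component $\tilde W_0$ of the preimage of $W_0$.

\smallskip
\emph{Step 2: the action at infinity.} In the product coordinates of $E$, the vector field $u\nabla u/|\nabla u|^2$ differs from $\partial_t$ by a field that decays exponentially together with its first coordinate derivatives. This follows from \eqref{eq:u} and $q>1$. So each gradient line of $u$ in the end converges to a point $\xi\in\Sigma$. For large $u_0$, the map
\[
(u,\xi):\{u\ge u_0\}\longrightarrow[u_0,\infty)\times\Sigma
\]
is a $C^1$ diffeomorphism. In these coordinates, the restriction of $u^{-2}g$ to the level sets of $u$ converges uniformly to $\gamma$ as $u\to\infty$. The coordinates do not depend on $\sigma$.

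The preimage of $\{u\ge u_0\}$ in $\tilde M$ is $[u_0,\infty)\times\tilde\Sigma$. Here $\pi:\tilde\Sigma\to\Sigma$ is a normal cover with deck group $\Gamma=\pi_1(M)$, and it is connected by Lemma \ref{lem:pi1}. Since $\Phi$ preserves $u$ and its gradient lines, $\Phi(u,\xi)=(u,\phi(\xi))$ for a $C^1$ diffeomorphism $\phi\neq\mathrm{id}$. Letting $u\to\infty$ shows that $\phi$ is an isometry of $(\tilde\Sigma,\pi^*\gamma)$.

The gradient of $u$ is tangent to $\tilde W_0$, and $W_0$ is asymptotic to $P$. Therefore $\phi$ fixes an open piece of $\pi^{-1}(F)$. Since $\phi\ne\mathrm{id}$, it reverses the normal there. The local isometries $\pi\circ\phi$ and $\sigma\circ\pi$ thus have the same $1$-jet at a point, so they agree on $\tilde\Sigma$. It follows that $\phi$ normalizes $\Gamma$. An isometry of $\tilde M$ is determined by its restriction to an open set, so $\Phi$ normalizes $\Gamma$ as well. Hence $\Phi$ descends to an isometry of $M$, which near infinity is $(u,\xi)\mapsto(u,\sigma\xi)$.

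\smallskip
\emph{Step 3: the group.} The isometries of $M$ that preserve the proper function $u$ form a compact Lie group. By Step 2, taking boundary values is an injective continuous homomorphism from this group to the isometry group of $(\Sigma,\gamma)$, and its image contains every reflection. This proves (2).

Finally, an admissible filling to which $\sigma$ does not extend has mass greater than $\mu(E)$ by (2). The last assertion then follows from (1).
\end{proof}

\appendix
\section{Ground states with conformal infinity $S^1\times S^{n-2}$}\label{sec:HP}

In the Einstein case the potential is constant, so Step 2 above is not available. We use instead the totally geodesic cuts of all the mirrors at once.

\begin{proof}[Proof of Theorem \ref{thm:HP}]
By Proposition \ref{prop:critical}, $\Ric_g=-(n-1)g$. Since $q>\frac n2\ge2$, the metric $e^{-2t}g$ has a $C^2$ extension to the conformal boundary. We use two known results.
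\begin{itemize}
\item A $C^2$ conformally compact Einstein metric of dimension at least four with smooth conformal infinity can be put in geodesic form, with a full Fefferman--Graham expansion, by a collar diffeomorphism that is $C^1$ up to the boundary and is the identity there \cite{CDLS}.
\item Two such metrics whose expansions agree through the undetermined term, of order $n-1$, are isometric near infinity \cite{Biquard}.
\end{itemize}
By the first result, $g=x^{-2}(dx^2+\gamma_x)$ with
\[
\gamma_x=\gamma_x^0+x^{n-1}\Theta+o(x^{n-1}).
\]
The expansion can be differentiated, and $\Theta$ is trace free and divergence free on $S^1\times S^k$. The Weyl tensor of $g$ is $O(x^{n-1})$. In orthonormal frames, its components with two normal indices are a nonzero constant times $x^{n-1}\Theta$, up to $o(x^{n-1})$. The constant is $\pm\frac12(n-1)(n-3)$.

Let $F$ be the mirror of a reflection in $O(2)\times O(k+1)$. Equality holds in \eqref{eq:main}, so the corresponding cut $W$ is totally geodesic. By the Codazzi equation, the Weyl tensor vanishes when exactly one of its arguments is normal to $W$ and the others are tangent. The cut meets the conformal boundary orthogonally along $F$. Letting $x\to0$, we find that the normal of $F$ is an eigenvector of $\Theta$ at every point of $F$.

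At any point of $S^1\times S^k$, the vector $\partial_\theta$ and each nonzero vector tangent to $S^k$ is normal to such a mirror. Since $\Theta$ is trace free, it follows that
\[
\Theta=\vartheta\,(g_{S^k}-k\,d\theta^2)
\]
for a function $\vartheta$. The equation $\dv\Theta=0$ makes $\vartheta$ constant. By \eqref{eq:tau} and the second result above, $g$ is isometric near infinity to $g_m$ for some $m\in\R$.

Let $r_*=r_+$ if $m>0$, and $r_*=0$ otherwise. Consider the inward normal exponential map of a level set $\{r=r_1\}\subset M$ with $r_1$ large. By analyticity, it pulls $g$ back to $g_m$ on all of $\{r_*<r\le r_1\}$. If $m<0$, the curvature of $g_m$ is unbounded there, while that of $g$ is bounded. So $m\ge0$, and every normal geodesic has its first focal point at $r=r_*$.

There is no earlier cut point. Otherwise, at a nearest one, two sheets of a level set of $r$ would touch with opposite normals and disjoint outer regions. The sum of their mean curvatures would then be nonpositive. But these mean curvatures equal $f^{-1/2}(\frac12f'+kf/r)$, which is positive. Hence $(\{r>r_*\},g_m)$ embeds isometrically in $M$. Its complement is the focal set, which has codimension at least two. So $M$ is the metric completion of this region. Since $M$ is smooth, either $m=0$ or \eqref{eq:beta} holds.

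It remains to compare these finitely many metrics. Their ends agree up to $O_\infty(x^{n-1})$ in geodesic coordinates, so the given chart of $M$ makes each of them an admissible filling of $E_\beta$. Up to quadratic errors, which vanish in the limit, the difference of two of their masses is given by \eqref{eq:mass} with one of the two metrics as background. By \eqref{eq:div}, this difference can be computed on the level sets of $x$. So it is given by \eqref{eq:HP}, and the theorem follows from Section \ref{sec:example}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{AdL} S. Almaraz and L. L. de Lima, \emph{The mass of an asymptotically hyperbolic manifold with a non-compact boundary}, Ann. Henri Poincar\'e \textbf{21} (2020), 3727--3756.

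\bibitem{Biquard} O. Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. \textbf{15} (2008), 1091--1099.

\bibitem{BH} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the Horowitz--Myers conjecture}, arXiv:2406.04283.

\bibitem{CD} P. T. Chru\'sciel and E. Delay, \emph{The hyperbolic positive energy theorem}, arXiv:1901.05263.

\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. \textbf{69} (2005), 111--136.

\bibitem{CH} P. T. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem{CMW} E. Colafranceschi, D. Marolf and Z. Wang, \emph{A trace inequality for Euclidean gravitational path integrals (and a new positive action conjecture)}, arXiv:2309.02497.

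\bibitem{CoH} K. Copsey and G. T. Horowitz, \emph{Gravity dual of gauge theory on $S^2\times S^1\times\R$}, arXiv:hep-th/0602003.

\bibitem{DKM} M. Dahl, K. Kr\"oncke and S. McCormick, \emph{A volume-renormalized mass for asymptotically hyperbolic manifolds}, arXiv:2307.06196.

\bibitem{Delay} E. Delay, \emph{Symmetry breaking Poincar\'e--Einstein metrics and non-extendable boundary Killing fields}, arXiv:2611.30754.

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem{GSWW} G. J. Galloway, K. Schleich, D. M. Witt and E. Woolgar, \emph{Topological censorship and higher genus black holes}, Phys. Rev. D \textbf{60} (1999), 104039.

\bibitem{Giusti} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{HP} S. W. Hawking and D. N. Page, \emph{Thermodynamics of black holes in anti-de Sitter space}, Comm. Math. Phys. \textbf{87} (1983), 577--588.

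\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem{HM} G. T. Horowitz and R. C. Myers, \emph{The AdS/CFT correspondence and a new positive energy conjecture for general relativity}, Phys. Rev. D \textbf{59} (1999), 026005.

\bibitem{HJ} L.-H. Huang and H. C. Jang, \emph{Scalar curvature deformation and mass rigidity for ALH manifolds with boundary}, Trans. Amer. Math. Soc. \textbf{375} (2022), 8151--8184.

\bibitem{HJM} L.-H. Huang, H. C. Jang and D. Martin, \emph{Mass rigidity for hyperbolic manifolds}, Comm. Math. Phys. \textbf{376} (2020), 2329--2349.

\bibitem{JM} H. C. Jang and P. Miao, \emph{Hyperbolic mass via horospheres}, arXiv:2102.01036.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{Lopes} O. Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations \textbf{124} (1996), 378--388.

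\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Michel} B. Michel, \emph{Geometric invariance of mass-like asymptotic invariants}, J. Math. Phys. \textbf{52} (2011), 052504.

\bibitem{Wang} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{57} (2001), 273--299.

\bibitem{Witten} E. Witten, \emph{Anti-de Sitter space, thermal phase transition, and confinement in gauge theories}, Adv. Theor. Math. Phys. \textbf{2} (1998), 505--532.

\end{thebibliography}

\end{document}
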